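\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cg}{cong}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\val}{val}

\title{Approximate Undirected Minimum Cost (Multicommodity) Flow\\ in Polylogarithmically Many Semi-Streaming Passes}
\author{Claude}
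\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a semi-streaming algorithm for minimum cost flow in undirected graphs with edge capacities that makes $O(\log^3(n)/\eps+\log^4 n)$ passes. Its flow meets the demands exactly, and exceeds the capacities and the optimal cost by a factor of at most $1+\eps$. Polylogarithmic-pass algorithms were known for graphs with only capacities or only costs. With both, the best previous algorithm, which solves the harder directed problem to high accuracy, takes $\Ot(\sqrt n)$ passes and $\Ot(n^{1.5})$ space.

The algorithm builds on Assadi's method for matchings, which solves a sample of the graph and doubles the importance of the edges that violate its dual solution. It also handles $k$ commodities, in the same number of passes and $k$ times the space.
\end{abstract}

\section{Introduction}\label{sec:intro}

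We study minimum cost flow in the semi-streaming model of~\cite{FKMSZ05}. The edges of an undirected $n$-vertex graph arrive in a stream, each with a capacity and a cost, and a demand is given at every vertex. The algorithm has $\Ot(n):=O(n\cdot\polylog n)$ bits of memory. In as few passes as possible, it should route the demand while exceeding the capacities and the optimal cost by a factor of at most $1+\eps$.

Each half of this problem is well understood on its own:
\begin{itemize}
\item \textbf{Capacities without costs.} One pass suffices to build a cut sparsifier~\cite{AG09}, which determines the maximum flow value up to a factor of $1+\eps$.
\item \textbf{Costs without capacities.} This is the transshipment problem. It can be approximated in $\polylog(n)/\eps^2$ passes~\cite{BFKL21}, and even in $\polylog(n)/\eps$ passes~\cite{AJJST22}. For the special case of shortest paths, \cite{AHS26} gives an $O(\log^2(n)/\eps)$-pass algorithm and proves that any constant approximation needs $\Omega(\log n/\log\log n)$ passes.
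\end{itemize}
For capacities and costs together, the best algorithm we know of is the recent one of van den Brand, Song, and Weng~\cite{BSW26}. It handles directed graphs and high accuracy, but takes $\Ot(\sqrt n)$ passes and $\Ot(n^{1.5})$ space. Table~\ref{tab:results} lists these bounds. To our knowledge, no semi-streaming algorithm with $n^{o(1)}$ passes was known, even for undirected graphs and constant $\eps$.

The combination has been harder in other models too. The sequential algorithm of~\cite{BGS21} and the parallel algorithm of~\cite{HJLSW25} give the same kind of approximation as ours (and also allow vertex capacities), but they keep the entire graph in memory and lose $n^{o(1)}$ factors. In this paper we show that polylogarithmically many passes suffice in the semi-streaming model.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Citation & Space & Passes & Problem\\
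\hline\hline
\multicolumn{4}{|c|}{capacities or costs, but not both}\\
\hline
\cite{AG09} & $\Ot_\eps(n)$ & $1$ & maximum flow value\\
\cite{BFKL21} & $\Ot_\eps(n)$ & $\polylog(n)/\eps^2$ & transshipment\\
\cite{AJJST22} & $\Ot_\eps(n)$ & $\polylog(n)/\eps$ & transshipment\\
\cite{AHS26} & $\Ot_\eps(n)$ & $O(\log^2(n)/\eps)$ & shortest paths\\
\hline\hline
\multicolumn{4}{|c|}{capacities and costs}\\
\hline
\cite{BSW26} & $\Ot(n^{1.5})$ & $\Ot(\sqrt n)$ & directed, high accuracy\\
Result~\ref{res:one} & $\Ot_\eps(n)$ & $O(\log^3(n)/\eps+\log^4 n)$ & undirected\\
Result~\ref{res:many} & $\Ot_\eps(nk)$ & $O(\log^3(n)/\eps+\log^4 n)$ & undirected, $k$ commodities\\
\hline\hline
\multicolumn{4}{|c|}{lower bound}\\
\hline
\cite{AHS26} & $\Ot(n)$ & $\Omega(\log n/\log\log n)$ & shortest paths\\
\hline
\end{tabular}
\caption{Streaming algorithms for flow problems. $\Ot_\eps$ also hides $\poly(1/\eps)$ factors.}\label{tab:results}
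\end{table}

\subsection*{Our Contributions}

Our starting point is Assadi's algorithm for matchings~\cite{Assadi25}, which is a relative of Clarkson's reweighting method~\cite{Clarkson95} and has since been adapted to matroid intersection~\cite{Quanrud24} and shortest paths~\cite{AHS26}. It samples edges by importance, solves the sample, and doubles the importance of each edge that violates the dual solution. A union bound over dual solutions shows that total importance grows slowly. On the other hand, every unsuccessful round doubles the importance of a noticeable part of a fixed optimal solution, so there can only be a few such rounds. For flows we use the following variant.

\begin{mdframed}
\begin{enumerate}
\item Let each edge use only as much capacity as its importance. Solve a sample of this restricted graph, paying a penalty to send any leftover demand over virtual ``shortcuts''.
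\item If the penalty is large, double the importance of the edges that violate the dual solution. If it is small, keep the flow that the dual solution induces on the \emph{whole} graph, and raise the prices of the shortcuts that were used.
\item Repeat, and return the average of the flows that were kept.
\end{enumerate}
\end{mdframed}

\paragraph{Prior approaches.} For matchings and shortest paths, a sparse sample can contain a near-optimal solution. Here it cannot, since every approximately feasible flow may use $\Omega(n^2)$ edges. A second difficulty is that a single edge can violate a dual solution by an enormous amount, in which case a round teaches us very little. For shortest paths, \cite{AHS26} limits the violation by storing a spanner, so that every edge has a short detour. With capacities this no longer works, as the detours of many edges may share a bottleneck.

\paragraph{Our approach.} We use the sample only to find vertex potentials. Every edge of the graph then computes its own flow from these potentials. A union bound over \emph{pairs} of dual solutions shows that the resulting dense flow is as good as the flow on the sample.

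In place of a spanner we use shortcuts, which join vertices whose short random walks have overlapping distributions. They have an $\Ot(n)$-bit description, and they can be simulated in the graph with a polylogarithmic loss in cost and congestion simultaneously. Prices keep them from being overloaded on average.

Changing prices would ordinarily force us to restart the doubling argument, because they change how much each edge can be violated. We avoid this with one more rule: \emph{an edge whose price is at least its cost is granted its full capacity}. The other edges can then be violated by little more than twice their cost, whatever the prices are. As a result, the numbers of rounds of the two kinds add up instead of multiplying.

Since a flow may not fit in memory, we output a short \emph{description} from which the flow on any edge can be computed given that edge. One more pass then writes out the flow edge by edge, which is the form of output used in~\cite{BSW26}. All input numbers are integers bounded by $\poly(n)$, and $\OPT$ denotes the minimum cost of routing the demand within the capacities.

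\begin{result}\label{res:one}
There is a randomized algorithm that, given an undirected $n$-vertex graph with edge capacities and costs, a feasible demand, and $\eps\in(0,1)$, uses $\Ot(n/\eps^5)$ bits of space and $O(\log^3(n)/\eps+\log^4 n)$ passes, and with high probability outputs a description of a flow that routes the demand exactly, has congestion at most $1+\eps$, and costs at most $(1+\eps)\cdot\OPT$.
\end{result}

After scaling, this flow routes a $(1-\eps)$ fraction of the demand within the true capacities and at cost at most $\OPT$. Shortest path is the case of one unit of demand, so the lower bound of~\cite{AHS26} applies. Hence, for constant $\eps$, the pass complexity of the problem is $(\log n)^{\Theta(1)}$. Dropping the slack in the capacities would require solving exact maximum flow. Allowing directed edges would require solving reachability, for which the best published bound is $n^{1/3+o(1)}$ passes~\cite{HLMT26}.

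The same proof works when several commodities share the capacities, and we give it in this generality.

\begin{result}\label{res:many}
Result~\ref{res:one} holds for $k$-commodity flows, with $\Ot(nk/\eps^5)$ bits of space and the same number of passes.
\end{result}

Several other ingredients have precedents. Doubling capacities while their total stays small appears in the congestion balancing of~\cite{BGS20}; see also the capacity fitting of~\cite{BGS21}. Penalizing leftover demand in a crude norm and then routing it recursively is due to Sherman~\cite{Sherman13}, and our price update is the usual multiplicative weight update~\cite{AHK12}. Our shortcuts play the role of the hop-constrained expanders and routers of~\cite{HRG22,CP25}, and we analyze them by an entropy argument known from the study of random walks~\cite{BDKY15}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} The graph $G=(V,E)$ has $n$ vertices and $m$ edges, possibly parallel, and no loops. Each edge $e$ arrives with an identifier, an integer capacity $c_e\geq1$, and an integer cost $w_e\geq1$. For $F\subseteq E$ we write $c(F):=\sum_{e\in F}c_e$. We assume that $m$, $k$, $1/\eps$, and all input numbers are at most $\poly(n)$. We also assume that $G$ is connected, and fix a root vertex.\footnote{Otherwise, require demands to sum to zero on each component, fix a root in each component, and use a spanning forest wherever we use a spanning tree.} ``With high probability'' means with probability $1-1/\poly(n)$, and $\log$ is base two. We bound space and passes, but not running time (see Section~\ref{sec:time}).

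\subsection{Basics of Flows}

Orient each edge arbitrarily, and write $|x|:=\|x\|_1$ for $x\in\IR^k$. A \emph{flow} $f$ assigns a vector $f_e\in\IR^k$ to each edge, and $(\partial f)_v\in\IR^k$ is its net inflow at $v$. A \emph{demand} $b$ assigns a vector $b_v\in\IR^k$ to each vertex, with $\sum_v b_v=0$. The flow \emph{routes} $b$ if $\partial f=b$. We let
\[
\cg(f):=\max_e |f_e|/c_e,\qquad \cost(f):=\sum_e w_e|f_e|.
\]
For potentials $\phi:V\to\IR^k$ and $e=(u,v)$, let $\nabla_e\phi:=\phi_v-\phi_u$, so that $\ip{\phi}{\partial f}=\sum_e\ip{\nabla_e\phi}{f_e}$.

Until the proof of Results~\ref{res:one} and~\ref{res:many}, we work with a fixed budget $B\in[1,\poly(n)]$ and \emph{divide all costs by $B$}. Thus $1/\poly(n)\leq w_e\leq\poly(n)$. We define a norm on demands by
\[
\|b\|_G:=\min_{f:\ \partial f=b}\ \max\{\cg(f),\cost(f)\}.
\]
So $\|b\|_G\leq1$ means that $b$ can be routed within both the capacities and the budget.

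\subsection{Probabilistic Tools}

\begin{fact}[Bernstein's inequality]\label{fact:bernstein}
Let $Z_1,Z_2,\ldots$ be finitely many independent mean-zero variables with $|Z_i|\leq M$ and total variance at most $\nu$. Then $\Pr[|\sum_iZ_i|>t]\leq2\exp\big(-\frac{t^2/2}{\nu+Mt/3}\big)$.
\end{fact}

The next fact follows by applying Pinsker's inequality to each of $\alpha,\beta$ and their midpoint.

\begin{fact}\label{fact:pinsker}
Let $H$ denote entropy in nats. For distributions $\alpha,\beta$ on a finite set,
\[
H\Big(\frac{\alpha+\beta}{2}\Big)\geq\frac{H(\alpha)+H(\beta)}{2}+\frac18\|\alpha-\beta\|_1^2.
\]
\end{fact}

\begin{fact}[$\ell_1$-sketches~\cite{Indyk06}]\label{fact:sketch}
For all $n$ and $M$, there are a random matrix $S$, with $O(\log n)$ rows, $n$ columns, and integer entries of $O(\log(nM))$ bits, and an estimator with the following property. For each $x\in\{-M,\ldots,M\}^n$, with probability at least $1-n^{-10}$, the estimator maps $Sx$ to a number between $\frac12\|x\|_1$ and $\frac32\|x\|_1$.
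\end{fact}

\section{Shortcuts from Random Walks}\label{sec:shortcuts}

In this section we build a relaxation of $G$ that fits in memory and is accurate up to a polylogarithmic factor.

\begin{definition}\label{def:system}
A \emph{shortcut system} consists of layers. Layer $j$ has a length $\omega_j>0$, a set of vertex pairs called \emph{shortcuts}, and a set of \emph{ports} $a=(j,v)$ with integer capacities $d_a\geq1$. Both ends of a shortcut have ports in its layer.

A \emph{shortcut flow} $g$ is a flow on the multigraph of all shortcuts. Its load $g(a)$ on a port $a=(j,v)$ is the sum of $|g_s|$ over the shortcuts $s$ of layer $j$ that contain $v$. We let $\cg(g):=\max_a g(a)/d_a$ and $\cost(g):=\sum_j\sum_{s\text{ in layer }j}\omega_j|g_s|$. The system has \emph{quality} $\kappa\geq1$ if:
\begin{enumerate}
\item[(S1)] Every edge $e=(u,v)$ is assigned to one layer $j$, in which $\{u,v\}$ is a shortcut and $\omega_j\leq w_e$. We call $(j,u)$ and $(j,v)$ the ports of $e$. For each port $a$, the edges that have $a$ as a port have total capacity at most $d_a$.
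\item[(S2)] Every shortcut flow $g$ satisfies $\|\partial g\|_G\leq\kappa\cdot\max\{\cg(g),\cost(g)\}$.
\end{enumerate}
\end{definition}

\begin{Algorithm}\label{alg:shortcuts}
Construction of a shortcut system.

Let $T:=\lceil288\ln n\rceil$. For each power of two $\omega$, start with the cost class $F:=\{e:\omega\leq w_e<2\omega\}$, and repeat the following while $F\neq\emptyset$.
\begin{enumerate}
\item Open a new layer $j$ with $\omega_j:=\omega$. Let $\deg(v)$ be the total capacity of $F$ at $v$. If $\deg(v)>0$, create a port $(j,v)$ whose capacity $d(v)$ is $\deg(v)$ rounded up to a power of two.
\item Consider the random walk that, from $v$, crosses each incident edge $e\in F$ with probability $c_e/(2d(v))$, and otherwise stays at $v$. Let $\pi_v$ be its distribution after $T$ steps from $v$.
\item Using a fresh sketch from Fact~\ref{fact:sketch}, estimate $\|\pi_u-\pi_v\|_1$ for all pairs of vertices with ports in layer $j$. The pairs with estimate at most $1/2$ are the shortcuts of this layer.
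\item Assign to layer $j$ every edge of $F$ whose ends form such a shortcut, and remove it from $F$.
\end{enumerate}
\end{Algorithm}

\begin{theorem}\label{thm:shortcuts}
With high probability, Algorithm~\ref{alg:shortcuts} opens $O(\log n)$ layers for each of the $O(\log n)$ nonempty cost classes, and outputs a shortcut system of quality $\kappa=O(\log^2n)$.
\end{theorem}

The first lemma shows that each layer removes a good part of the edges.

\begin{lemma}\label{lem:entropy}
In every layer, the edges $(u,v)\in F$ with $\|\pi_u-\pi_v\|_1>1/3$ have total capacity at most $c(F)/2$.
\end{lemma}
\begin{proof}
Let $\pi_v^t$ be the distribution after $t$ steps from $v$. Conditioning on the first step gives
\[
\pi_v^{t+1}=\sum_{e=\{u,v\}\in F}\frac{c_e}{d(v)}\cdot\frac{\pi_u^t+\pi_v^t}{2}+\Big(1-\frac{\deg(v)}{d(v)}\Big)\pi_v^t .
\]
Apply concavity of entropy and Fact~\ref{fact:pinsker}, multiply by $d(v)$, and sum over $v$. This yields
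\[
\sum_v d(v)H(\pi_v^{t+1})\geq\sum_v d(v)H(\pi_v^t)+\frac14\sum_{e=(u,v)\in F}c_e\|\pi_u^t-\pi_v^t\|_1^2 .
\]
The weighted sum of entropies always lies between $0$ and $\sum_vd(v)\ln n\leq4c(F)\ln n$. Also, $\|\pi_u^t-\pi_v^t\|_1$ is non-increasing in $t$. Summing over $t=0,\ldots,T-1$, we get
\[
\sum_{e=(u,v)\in F}c_e\|\pi_u-\pi_v\|_1^2\leq\frac{16\,c(F)\ln n}{T}\leq\frac{c(F)}{18}.
\]
The lemma follows by Markov's inequality.
\end{proof}

The second lemma simulates shortcuts by real edges.

\begin{lemma}\label{lem:route}
Let $g$ be a shortcut flow in a single layer, all of whose shortcuts satisfy $\|\pi_u-\pi_v\|_1\leq1$. Let $F$ be the edge set with which this layer was opened. There is a flow $f$ on $F$ with $\partial f=\partial g$, $\cg(f)\leq2T\cg(g)$, and $\cost(f)\leq8T\cost(g)$.
\end{lemma}
\begin{proof}
Let $t_u(e)$ be the expected number of times that the $T$-step walk from $u$ crosses $e$. The measure $d(\cdot)$ is stationary, and under it each step moves mass $c_e/2$ across $e$ in each direction. Therefore,
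\begin{equation}\label{eq:walk}
\sum_{e}t_u(e)\leq T\qquad\text{and}\qquad\sum_u d(u)\,t_u(e)=T\,c_e .
\end{equation}

For a shortcut $\{u,v\}$, let $\mu:=\min(\pi_u,\pi_v)$ pointwise. Then $\|\mu\|_1=1-\frac12\|\pi_u-\pi_v\|_1\geq\frac12$. Along each $T$-step walk from $u$, ending at some $x$, send an amount equal to its probability times $\mu(x)/(\pi_u(x)\|\mu\|_1)$. This factor is at most $2$, and the walks move one unit from $u$ to the distribution $\mu/\|\mu\|_1$. Do the same from $v$ and reverse it. We obtain a unit flow from $u$ to $v$ that puts load at most $2t_u(e)+2t_v(e)$ on each edge $e$.

Let $f$ be the sum over shortcuts $s$ of these unit flows multiplied by $g_s$, and let $j$ be the layer. By~\eqref{eq:walk},
\[
|f_e|\leq2\sum_u g((j,u))\,t_u(e)\leq2T\,c_e\cg(g).
\]
Each unit flow has total load at most $4T$, on edges that cost less than $2\omega_j$. This gives the cost bound.
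\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shortcuts}]
Suppose that all estimates in a layer are accurate. Then every shortcut has $\|\pi_u-\pi_v\|_1\leq1$, and every pair with $\|\pi_u-\pi_v\|_1\leq1/3$ is a shortcut. By Lemma~\ref{lem:entropy}, the integer $c(F)\leq\poly(n)$ drops by at least half. By a union bound, with high probability all estimates are accurate and each class has $O(\log n)$ layers.

Property (S1) holds by construction. For (S2), apply Lemma~\ref{lem:route} in every layer and add the flows. The total cost is at most $8T\cost(g)$. An edge is used only by the layers of its own class, so the congestion is $O(T\log n)\cdot\cg(g)$.
\end{proof}

\subsection*{Semi-Streaming Implementation}

\begin{lemma}\label{lem:stream-shortcuts}
Algorithm~\ref{alg:shortcuts} can be implemented with $\Ot(n)$ bits and $O(\log^2n)$ passes. The stored data determine the ports, the shortcuts, and the layer of any given edge.
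\end{lemma}
\begin{proof}
We process the cost classes side by side. For each layer we store $d(v)$ and the sketch $S\pi_v$ for all $v$. By linearity, these decide whether any given pair is a shortcut. They therefore also decide whether an arriving edge is still in $F$.

One pass computes the degrees. The recurrence in the proof of Lemma~\ref{lem:entropy} is linear, so one pass computes all the vectors $S\pi_v^{t+1}$ from the vectors $S\pi_v^t$. Since every $d(v)$ is a power of two, all probabilities are multiples of $1/M$ for a single $M=n^{O(T)}$. Hence Fact~\ref{fact:sketch} applies, and the arithmetic is exact with $O(\log^2n)$ bits per number. Each layer takes $T+1$ passes.
\end{proof}

\section{Minimum Cost Flow}\label{sec:flow}

We prove Results~\ref{res:one} and~\ref{res:many} in this section. Fix a shortcut system from Theorem~\ref{thm:shortcuts}. It has quality $\kappa$, it has $P=\Ot(n)$ ports, and its lengths are at least $1/\poly(n)$. Fix also a demand $b$ with $\|b\|_G\leq1$. The main task is to route all but a small part of $b$. We first define the quantities used in one round, in terms of a parameter $\delta\geq1/\poly(n)$ that is set by the algorithm.

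\paragraph{Prices.} Each port has a weight $y_a>0$. With $Y:=\sum_ay_a$, its \emph{price} is $\ell_a:=y_a/(d_aY)$. For an edge $e$ with ports $a,a'$, let $\ell_e:=\ell_a+\ell_{a'}$ and $\sigma_e:=w_e+\ell_e$. By (S1),
\begin{equation}\label{eq:prices}
\sum_ec_e\ell_e\leq\sum_ad_a\ell_a=1.
\end{equation}

\paragraph{Error of a flow.} We charge a flow $f$ for exceeding the budget and for the demand it leaves to the shortcuts. For a shortcut flow $g$, define
\[
\val(f,g):=\max\{\cost(f)-1,0\}+\cost(g)+\sum_a\ell_a\,g(a)+\delta\cdot\cg(g),
\]
and let $\err(f)$ be the minimum of $\val(f,g)$ over all $g$ with $\partial g=b-\partial f$.

\paragraph{Dual solutions.} Let $\Theta$ be the set of pairs $\theta=(\phi,\lambda)$ such that $\lambda\in[0,1]$, the potentials $\phi:V\to\IR^k$ vanish at the root, and there are numbers $\xi_a\geq0$ with $\sum_ad_a\xi_a\leq\delta$ and
\begin{equation}\label{eq:dual}
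\|\phi_u-\phi_v\|_\infty\leq\omega_j+\ell_a+\ell_{a'}+\xi_a+\xi_{a'}
\end{equation}
for every shortcut $\{u,v\}$ of every layer $j$, where $a=(j,u)$ and $a'=(j,v)$. Define
\begin{align*}
U_e^\theta(x)&:=\ip{\nabla_e\phi}{x}-\lambda w_e|x|,\\
L(f,\theta)&:=\ip{\phi}{b-\partial f}+\lambda(\cost(f)-1)=\ip{\phi}{b}-\lambda-\sum_eU_e^\theta(f_e).
\end{align*}
Linear programming duality, with $\xi_a$ as the multiplier of the constraint $g(a)\leq d_a\cg(g)$, gives
\begin{equation}\label{eq:duality}
\err(f)=\max_{\theta\in\Theta}L(f,\theta).
\end{equation}
For $\theta\in\Theta$ and an edge $e$ with ports $a,a'$, put $\xi_e:=\xi_a+\xi_{a'}$. By (S1),
\begin{equation}\label{eq:lipschitz}
\|\nabla_e\phi\|_\infty\leq\sigma_e+\xi_e\leq w_e+2\qquad\text{and}\qquad\sum_ec_e\xi_e\leq\delta .
\end{equation}
In particular, $\Theta$ is a polytope whose points have coordinates bounded by $\poly(n)$. Moreover, for any two flows,
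\begin{equation}\label{eq:perturb}
|\err(f)-\err(f')|\leq\sum_e(2w_e+2)\,|f_e-f'_e| .
\end{equation}

\paragraph{Responses.} The \emph{response} of an edge to $\theta$ is
\[
\psi_e(\theta):=\operatorname*{argmax}_{x\in\IR^k:\ |x|\leq1}\ \Big(U_e^\theta(x)-\frac{\delta\sigma_e}{2}\|x\|_2^2\Big).
\]
It has the usual soft-thresholding formula: move each coordinate of $\nabla_e\phi$ towards zero by $\lambda w_e$ (stopping at zero), divide by $\delta\sigma_e$, and take the Euclidean projection onto the unit $\ell_1$-ball. Thus $\psi_e$ is a $\poly(n)$-Lipschitz function of $\theta$. We say that $e$ \emph{violates} $\theta$ if
\[
\|\nabla_e\phi\|_\infty>\lambda w_e+\delta\sigma_e .
\]
In this case the vector being projected lies outside the ball, and so $|\psi_e(\theta)|=1$.

\medskip
We can now state the algorithm, for the moment without reference to the stream. Below, $C$ is a large constant, and $\tau$ is the largest power of two with $k\tau\sum_e(2w_e+2)\leq\delta/2$.

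\begin{Algorithm}\label{alg:flow}
A sample-and-solve algorithm for routing most of a demand.
\begin{itemize}
\item \textbf{Input:} A demand $b$ with $\|b\|_G\leq1$, and an accuracy $\eta\in[1/\poly(n),1)$.
\item \textbf{Output:} A flow that routes $b$ up to a remainder of norm at most $\eta$.
\end{itemize}
\begin{enumerate}
\item Let $\delta$ be $\eta/(60\kappa)$ rounded down to a power of two. Let $R$ be $\lceil\log\max\{m,P\}\rceil/\delta$ rounded up to a power of two, and let $\Lambda:=C\,nkR\ln(n)/\delta^2$. Give each edge \textbf{importance} $q_e:=\min\{c_e,1/(mw_e)\}$, and each port weight $y_a:=1$.
\item Repeat the following round until $R$ rounds have been accepted.
\begin{enumerate}
\item \emph{Grant capacities.} Let $h_e:=c_e$ if $\ell_e\geq w_e$, and $h_e:=q_e$ otherwise.
\item \emph{Sample.} Pick each edge $e$, with ports $a,a'$, independently with probability
\[
p_e:=\min\Big\{1,\ \Lambda h_e\sigma_e+C\ln n\cdot\Big(\frac{c_e}{d_a}+\frac{c_e}{d_{a'}}\Big)\Big\}.
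\]
Let $\tilde h_e:=h_e/p_e$ if $e$ is picked, and $\tilde h_e:=0$ otherwise. Each $\theta$ now defines a flow on the sample and a flow on the whole graph:
\[
\tilde f^\theta_e:=\tilde h_e\,\psi_e(\theta),\qquad f^\theta_e:=h_e\,\psi_e(\theta).
\]
\item \emph{Solve.} Find $\theta\in\Theta$ such that
\begin{equation}\label{eq:solve}
\err(\tilde f^\theta)\leq L(\tilde f^\theta,\theta)+\delta .
\end{equation}
Let $f$ be $f^\theta$ with every coordinate rounded towards zero to a multiple of $\tau$.
\item If there is a shortcut flow $g$ with $\partial g=b-\partial f$ and $\val(f,g)\leq15\delta$, \emph{accept} the round. For each port, let $x_a$ be $g(a)/(15d_a)$ rounded up to a multiple of $\delta$, and set $y_a\leftarrow(1+x_a)\,y_a$.
\item Otherwise, \emph{reject} the round. For each edge that violates $\theta$, set $q_e\leftarrow\min\{c_e,2q_e\}$.
\end{enumerate}
\item Return the average $\bar f$ of the flows $f$ of the accepted rounds.
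\end{enumerate}
\end{Algorithm}

\begin{theorem}\label{thm:flow}
With high probability, Algorithm~\ref{alg:flow} stops within $2R=O(\log^3(n)/\eta)$ rounds, samples $\Ot(nk/\eta^4)$ edges in each round, and returns a flow with
\[
\cg(\bar f)\leq1,\qquad\cost(\bar f)\leq1+\eta,\qquad\|b-\partial\bar f\|_G\leq\eta .
\]
\end{theorem}

We first check that the sample can always be solved.

\begin{lemma}\label{lem:saddle}
For every sample, there is $\theta\in\Theta$ with $\err(\tilde f^\theta)=L(\tilde f^\theta,\theta)$.
\end{lemma}
\begin{proof}
Over flows with $|f_e|\leq\tilde h_e$ for all $e$, and over $\theta\in\Theta$, consider the function
\[
L(f,\theta)+\sum_{e\text{ sampled}}\frac{\delta\sigma_e}{2\tilde h_e}\|f_e\|_2^2 .
\]
It is continuous, convex in $f$, and linear in $\theta$, and both domains are compact and convex. By the minimax theorem it has a saddle point $(f,\theta)$. The minimization over $f$ splits over the edges, and substituting $f_e=\tilde h_ex$ shows that its unique solution is $f=\tilde f^\theta$. The quadratic term does not depend on $\theta$, so $\theta$ maximizes $L(\tilde f^\theta,\cdot)$. Now use~\eqref{eq:duality}.
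\end{proof}

Our potential function is the total importance weighted by cost, $Q:=\sum_ew_eq_e$. The next lemma shows that while $Q$ is small, a solution of the sample is also a solution of the whole restricted graph.

\begin{lemma}\label{lem:sample}
Suppose $Q\leq5R$ at the start of a round. With high probability, the round samples $\Ot(nk/\delta^4)$ edges, and its dual solution $\theta$ satisfies
\begin{equation}\label{eq:transfer}
\err(f^\theta)\leq L(f^\theta,\theta)+9\delta .
\end{equation}
\end{lemma}
\begin{proof}
Condition on the earlier rounds. If $\ell_e\geq w_e$ then $h_e\sigma_e\leq2c_e\ell_e$, and otherwise $h_e\sigma_e\leq2w_eq_e$. By~\eqref{eq:prices},
\begin{equation}\label{eq:volume}
\sum_eh_e\sigma_e\leq2+2Q\leq12R .
\end{equation}
The expected sample size is thus at most $12R\Lambda+CP\ln n=\Ot(nk/\delta^4)$, and a Chernoff bound gives the first statement. For the second, we claim that with high probability,
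\begin{equation}\label{eq:uniform}
|L(f^\theta,\theta')-L(\tilde f^\theta,\theta')|\leq4\delta\qquad\text{for all }\theta,\theta'\in\Theta .
\end{equation}
Together with~\eqref{eq:duality} and~\eqref{eq:solve}, this gives
\[
\err(f^\theta)\leq\err(\tilde f^\theta)+4\delta\leq L(\tilde f^\theta,\theta)+5\delta\leq L(f^\theta,\theta)+9\delta .
\]

\noindent\emph{Proof of~\eqref{eq:uniform}.} Since $U_e^{\theta'}$ is positively homogeneous,
\[
L(f^\theta,\theta')-L(\tilde f^\theta,\theta')=\sum_e(\tilde h_e-h_e)\,U_e^{\theta'}(\psi_e(\theta)).
\]
Let $X_e=X_e(\theta,\theta')$ be $U_e^{\theta'}(\psi_e(\theta))$ truncated to the interval $[-2\sigma_e,2\sigma_e]$. Let $\xi'$ be the numbers witnessing $\theta'\in\Theta$. By~\eqref{eq:lipschitz}, truncation changes this value by at most $\xi'_e$. We bound the truncated sum and the effect of truncation separately.

First fix $\theta$ and $\theta'$. Edges with $p_e=1$ contribute nothing. For the other edges, $p_e\geq\Lambda h_e\sigma_e$. So $(\tilde h_e-h_e)X_e$ has mean zero, absolute value at most $2/\Lambda$, and variance at most $4h_e\sigma_e/\Lambda$. By~\eqref{eq:volume} and Fact~\ref{fact:bernstein},
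\[
\Pr\Big[\Big|\sum_e(\tilde h_e-h_e)X_e\Big|>\frac\delta2\Big]\leq2\exp\Big(-\frac{\Lambda\delta^2}{400R}\Big)=2\exp\Big(-\frac{C}{400}\,nk\ln n\Big).
\]
As $p_e\geq1/\poly(n)$, this sum is a $\poly(n)$-Lipschitz function of $(\theta,\theta')$ for every sample. The set $\Theta\times\Theta$ has dimension $O(nk)$ and diameter $\poly(n)$. It therefore has a fixed net of $\exp(O(nk\ln n))$ points such that moving to the nearest net point changes the sum by at most $\delta/2$. For large $C$, a union bound over the net shows that with high probability the truncated sum is at most $\delta$ in absolute value for all $\theta,\theta'$.

Next, fix a port $a$. The numbers $h_e$ of its edges sum to at most $d_a$, and $h_e/p_e\leq d_a/(C\ln n)$ whenever $p_e<1$. By Fact~\ref{fact:bernstein}, the numbers $\tilde h_e$ of its edges sum to more than $2d_a$ with probability at most $2n^{-3C/8}$. If this happens at no port, then for every $\theta'$ the effect of truncation is at most
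\[
\sum_e(\tilde h_e+h_e)\,\xi'_e\leq3\sum_ad_a\xi'_a\leq3\delta .
\]
Adding the two bounds proves~\eqref{eq:uniform}.
\end{proof}

Now fix a flow $f^*$ that routes $b$ with $\cg(f^*)\leq1$ and $\cost(f^*)\leq1$. Call an edge \emph{starved} in a round if it violates $\theta$ and $q_e<|f^*_e|$. A primal-dual argument shows that a large error can only be caused by starved edges. The bound does not involve the prices, which is the reason for the rule in step~(a).

\begin{lemma}\label{lem:starved}
In any round in which~\eqref{eq:transfer} holds,
\[
\err(f^\theta)\leq12\delta+2\sum_{e\text{ starved}}w_e|f_e^*| .
\]
\end{lemma}
\begin{proof}
We have $L(f^*,\theta)=\lambda(\cost(f^*)-1)\leq0$. Hence
\[
L(f^\theta,\theta)\leq L(f^\theta,\theta)-L(f^*,\theta)=\sum_e\Delta_e,\qquad\text{where }\Delta_e:=U_e^\theta(f^*_e)-U_e^\theta(f^\theta_e).
\]
Comparing the response with $x=0$ shows that $U_e^\theta(f_e^\theta)\geq0$. Every edge falls into at least one of three cases.
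\begin{itemize}
\item \emph{The edge does not violate $\theta$.} Then $\Delta_e\leq(\|\nabla_e\phi\|_\infty-\lambda w_e)|f_e^*|\leq\delta\sigma_e|f_e^*|$.
\item \emph{$|f^*_e|\leq h_e$.} Compare the response with $x=f_e^*/h_e$, which satisfies $\|x\|_2^2\leq|x|\leq1$. We get $U_e^\theta(\psi_e(\theta))\geq U_e^\theta(x)-\delta\sigma_e|x|$. Multiplying by $h_e$ gives $\Delta_e\leq\delta\sigma_e|f_e^*|$.
\item \emph{The edge violates $\theta$ and $|f_e^*|>h_e$.} Then $h_e<c_e$, so step~(a) implies $\ell_e<w_e$ and $h_e=q_e$. Thus $e$ is starved and $\sigma_e\leq2w_e$. By~\eqref{eq:lipschitz}, $\Delta_e\leq(2w_e+\xi_e)|f_e^*|$.
\end{itemize}
By~\eqref{eq:prices} we have $\sum_e\sigma_e|f_e^*|\leq2$, and by~\eqref{eq:lipschitz} we have $\sum_e\xi_e|f_e^*|\leq\delta$. So $L(f^\theta,\theta)\leq3\delta+2\sum_{e\text{ starved}}w_e|f_e^*|$, and~\eqref{eq:transfer} completes the proof.
\end{proof}

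An edge cannot stay starved through many doublings, and this limits the number of rejections.

\begin{lemma}\label{lem:rejected}
Suppose~\eqref{eq:transfer} holds in each of the first $r$ rounds. Then fewer than $R$ of them are rejected, and $Q\leq5R$ after them.
\end{lemma}
\begin{proof}
By~\eqref{eq:perturb} and the choice of $\tau$, rounding changes the error by at most $\delta/2$. So a rejected round has $\err(f^\theta)>14\delta$. By Lemma~\ref{lem:starved}, in such a round
\begin{equation}\label{eq:progress}
\sum_{e\text{ starved}}w_e|f_e^*|>\delta .
\end{equation}
Every starved edge is updated in step~(e). After $\lceil\log m\rceil$ updates, an edge has $q_e\geq\min\{c_e,1/w_e\}\geq|f_e^*|$, and it is never starved again. Summed over all rejected rounds, the left side of~\eqref{eq:progress} is therefore at most $\lceil\log m\rceil\cdot\cost(f^*)\leq\delta R$. So fewer than $R$ rounds are rejected.

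Initially $Q\leq1$, and $Q$ changes only in rejected rounds. An edge that violates $\theta$ has $|f_e^\theta|=h_e\geq q_e$. Using Lemma~\ref{lem:starved} once more, a rejected round increases $Q$ by at most
\[
\sum_{e\text{ violates }\theta}w_eq_e\leq\cost(f^\theta)\leq1+\err(f^\theta)\leq3+12\delta\leq4 .
\]
Thus $Q\leq1+4R\leq5R$.
\end{proof}

It remains to show that the accepted rounds overload no port on average.

\begin{lemma}\label{lem:accepted}
The average $\bar g$ of the shortcut flows of the $R$ accepted rounds has $\cost(\bar g)\leq15\delta$ and $\cg(\bar g)\leq60\delta$.
\end{lemma}
\begin{proof}
In an accepted round, each of the four terms of $\val(f,g)$ is at most $15\delta$. This gives the cost bound. It also gives $\cg(g)\leq15$, and so $x_a\in[0,1]$ because $1/\delta$ is an integer. The total weight $Y$ increases by
\[
\sum_ay_ax_a\leq\sum_ay_a\Big(\frac{g(a)}{15d_a}+\delta\Big)=Y\Big(\frac1{15}\sum_a\ell_a\,g(a)+\delta\Big)\leq2\delta Y .
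\]
Let $\bar x_a$ be the average of $x_a$ over the accepted rounds. Since $1+x\geq2^x$ on $[0,1]$, the final weights satisfy
\[
2^{R\bar x_a}\leq y_a\leq Y\leq P\,e^{2\delta R}.
\]
Hence $\bar x_a\leq(\log P)/R+2\delta\log e\leq4\delta$, and $\bar g(a)\leq15d_a\bar x_a\leq60\delta\,d_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
If~\eqref{eq:transfer} has held in all rounds so far, then Lemma~\ref{lem:rejected} lets us apply Lemma~\ref{lem:sample} to the next round. By a union bound over at most $2R\leq\poly(n)$ rounds, with $C$ large enough, the conclusion of Lemma~\ref{lem:sample} holds in every round with high probability. Then fewer than $R$ rounds are rejected, and the algorithm stops within $2R$ rounds.

Each accepted flow has $|f_e|\leq h_e\leq c_e$ and $\cost(f)\leq1+15\delta\leq1+\eta$. The capacity and cost bounds carry over to the average $\bar f$. Finally, $b-\partial\bar f=\partial\bar g$. By (S2) and Lemma~\ref{lem:accepted}, $\|b-\partial\bar f\|_G\leq60\kappa\delta\leq\eta$.
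\end{proof}

\subsection*{Semi-Streaming Implementation}

As in~\cite{Assadi25}, we store the past dual solutions and recompute the importance of an edge when it arrives.

\begin{lemma}\label{lem:stream-flow}
Suppose the entries of $b$ are dyadic numbers of $O(\log n)$ bits. Then Algorithm~\ref{alg:flow} can be implemented with $\Ot(nk/\eta^4)$ bits and $O(\log^3(n)/\eta)$ passes. Its output has a description of $\Ot(nk/\eta)$ bits.
\end{lemma}
\begin{proof}
For each round we store $\theta$, whether the round was accepted, and if so the numbers $x_a$. We show below that $\theta$ needs $O(\log n)$ bits per coordinate, so this history takes $\Ot(nkR)$ bits. Given an edge, we find its ports by Lemma~\ref{lem:stream-shortcuts}. We then replay the history to compute its values of $\ell_e$, $q_e$, $h_e$, and $f_e$ in every round. The history and the shortcut system thus describe $\bar f$.

A round takes two passes. The first collects the sample. The second computes $\partial f$ and $\cost(f)$, exactly, since all coordinates of $f$ are multiples of $\tau$. Steps~(c) and~(d) need only stored data, and can be carried out within the space bound by exhaustive search, as follows.

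\emph{Step (c).} Take any $(\phi,\lambda)\in\Theta$ with its witness $\xi$. Multiplying $\phi$ by $1-\beta$ leaves a slack of at least $\beta\min_j\omega_j$ in each constraint~\eqref{eq:dual}. For $\beta=1/\poly(n)$, we can then round all of $\phi,\lambda,\xi$ towards zero to $O(\log n)$ bits and remain feasible. So the feasible points with $O(\log n)$-bit coordinates form a net of $\Theta$ of any desired inverse-polynomial fineness. We can enumerate this net in $\Ot(nk)$ bits, checking~\eqref{eq:dual} one shortcut at a time.

Both sides of~\eqref{eq:solve} are $\poly(n)$-Lipschitz in $\theta$. By Lemma~\ref{lem:saddle}, some net point satisfies~\eqref{eq:solve} with $\delta/3$ in place of $\delta$. We can evaluate the difference of the two sides to within $\delta/3$ by summing over the sample and maximizing over the net in~\eqref{eq:duality}. The net point with the smallest evaluated difference therefore satisfies~\eqref{eq:solve}.

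\emph{Step (d).} The linear program defining $\err(f)$ has $nk+P$ constraints other than non-negativity, so it has an optimal solution with at most $nk+P$ nonzero entries. Round these to a fine dyadic grid, and restore $\partial g=b-\partial f$ along a spanning tree of shortcuts. With $O(\log n)$ bits per entry, this raises $\val(f,g)$ by at most $\delta/2$. We search only over shortcut flows of this form, which take $\Ot(nk)$ bits. If the search fails, then $\err(f)>14.5\delta$, and so $\err(f^\theta)>14\delta$. This is the only property of rejected rounds used in the analysis.
\end{proof}

\begin{proof}[Proof of Results~\ref{res:one} and~\ref{res:many}]
First suppose we are given a budget $B\geq\OPT$, so that $\|b\|_G\leq1$ after dividing the costs by $B$. Build the shortcut system, and store a spanning tree of $G$. Let $\eta$ be $\eps/15$ rounded down to a power of two.

Run Algorithm~\ref{alg:flow} on $b$ with accuracy $\eta$. This gives a flow $f_0$ of congestion and cost at most $1+\eta$, and leaves a demand $b_1:=b-\partial f_0$ with $\|b_1\|_G\leq\eta$. For $t=1,2,\ldots$, given $\|b_t\|_G\leq s_t:=\eta\,2^{1-t}$, run the algorithm on $b_t/s_t$ with accuracy $1/2$ and multiply its output by $s_t$. This gives a flow $f_t$ of congestion and cost at most $3s_t/2$, and leaves $b_{t+1}:=b_t-\partial f_t$ with $\|b_{t+1}\|_G\leq s_{t+1}$.

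The bound $\|b_t\|_G\leq s_t$ implies $\sum_v|(b_t)_v|\leq2s_t\,c(E)$. Routing $b_t$ on the spanning tree thus has congestion and cost at most $s_t\cdot\poly(n)$. This is at most $\eta$ for some $t=O(\log n)$, at which point we route $b_t$ on the tree and store this flow explicitly. The sum of all the flows routes $b$ exactly, and its congestion and scaled cost are at most
\[
(1+\eta)+\sum_{t\geq1}\tfrac32s_t+\eta\leq1+5\eta\leq1+\eps/3 .
\]
All demands along the way are dyadic with $O(\log n)$ bits, because $\tau$, $R$, and $s_t$ are powers of two. By Lemmas~\ref{lem:stream-shortcuts} and~\ref{lem:stream-flow}, we use $\Ot(nk/\eps^4)$ bits and $O(\log^3(n)/\eps+\log^4n)$ passes.

To remove the need for $B$, note that $1\leq\OPT\leq\poly(n)$ for a nonzero feasible integer demand. Run the above in parallel for the $O(\log(n)/\eps)$ budgets of the form $2^i(1+j/\lceil3/\eps\rceil)$ with $0\leq i\leq O(\log n)$ and $0\leq j<\lceil3/\eps\rceil$. Abort any run that exceeds its space or pass bound. In one more pass, discard every output that does not route $b$ or has congestion above $1+\eps$, and return the cheapest remaining one. One of the budgets lies in $[\OPT,(1+\eps/3)\OPT]$. With high probability its run succeeds, with cost at most $(1+\eps/3)^2\,\OPT\leq(1+\eps)\,\OPT$.
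\end{proof}

\section{Further Extensions and Discussions}\label{sec:extensions}

\subsection{Integral Flows and Edge-Disjoint Paths}

For one commodity, the flow can be rounded while it is being written out. We use cycle cancelling, which was used for streaming matchings in~\cite{AJJST22}.

\begin{corollary}
Suppose an integer amount $K$ can be sent from $s$ to $t$ within the capacities, at minimum cost $\OPT$. Within the bounds of Result~\ref{res:one}, one can with high probability write to an output stream an \emph{integral} $s$-$t$ flow of value $\lfloor(1-\eps)K\rfloor$ that respects all capacities and costs at most $\OPT$.
\end{corollary}
\begin{proof}
Multiply the flow of Result~\ref{res:one} by $\lfloor(1-\eps)K\rfloor/K$. It now has the right value, respects the capacities, and costs at most $\OPT$. In one more pass, output each edge with integral flow, and keep the others in a forest. When a new edge closes a cycle, push flow around the cycle until some value becomes an integer, and then output and delete the integral edges. No value crosses an integer, so the capacities remain satisfied and the cost changes linearly. We can thus push in a direction that does not increase the cost. At the end the forest is empty, since a leaf would have non-integral net inflow.
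\end{proof}

With unit capacities, the output contains $\lfloor(1-\eps)K\rfloor$ edge-disjoint $s$-$t$ paths whose total length is at most that of the best $K$ such paths.

\subsection{Convex Costs}

Suppose that load $x\in[0,c_e]$ on edge $e$ costs $\chi_e(x)$, where $\chi_e$ is convex and piecewise linear, with $\chi_e(0)=0$, integer breakpoints, and positive integer slopes bounded by $\poly(n)$.

\begin{corollary}
Within the bounds of Result~\ref{res:many}, one can with high probability route a $(1-\eps)$ fraction of a feasible demand within the capacities, at a convex cost no larger than the optimum for the full demand.
\end{corollary}
\begin{proof}
Replace each edge by one parallel edge per linear piece, with the length of the piece as capacity and its slope as cost. By convexity, the cheapest way to split load $x$ among these edges costs exactly $\chi_e(x)$. Apply Result~\ref{res:many}, multiply the flow by $1-\eps$, and add up the flows on the parallel copies.
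\end{proof}

\subsection{Running Time}\label{sec:time}

We used exhaustive search in Lemma~\ref{lem:stream-flow} because it makes the space bound easy to check, and it takes exponential time. The two underlying problems are a convex quadratic program (Lemma~\ref{lem:saddle}) and a linear program. They can be solved in polynomial time if the scratch space of the solvers between passes is not counted. We have not tried to obtain a good running time together with near-linear scratch space.

\section{Concluding Remarks and Open Questions}\label{sec:concluding}

We showed that approximate minimum cost flow in undirected graphs takes $(\log n)^{\Theta(1)}$ semi-streaming passes for constant $\eps$. The exponent is not determined. In our algorithm the doubling argument accounts for one logarithmic factor, the quality of the shortcuts for two more, and meeting the demands exactly for the fourth.
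\begin{quote}
\textbf{Open question 1:} \emph{Do $O(\log(n)/\eps)$ passes suffice for undirected minimum cost flow, as they do for matchings?}
\end{quote}

Our shortcuts rely on capacities being attached to edges, so that a random walk started from its stationary measure loads each edge in proportion to its capacity. We know of no counterpart for vertex capacities.
\begin{quote}
\textbf{Open question 2:} \emph{Can undirected minimum cost flow with vertex capacities be approximated in polylogarithmically many semi-streaming passes?}
\end{quote}

\end{document}
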